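# One coupling for Galton–Watson trees conditioned on a large maximal out-degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. He proved that a Galton–Watson tree conditioned on a large maximal out-degree converges locally to Kesten's tree in the critical case, and to the condensation tree in the subcritical case. We prove both statements, under the same hypotheses, by one coupling at the root. The proof needs no convergence-determining class, no formula for the law of the limit, and no asymptotics for the maximal degree. It also gives He's tail theorem as a corollary, an explicit rate of convergence, and, in the subcritical case, a total variation approximation of the whole conditioned tree.

## 1. The theorem

**Trees.** Trees are rooted and ordered, and a vertex may have countably many children. As usual, vertices are finite words in the positive integers: the root is the empty word, and the children of $u$ are $u1,u2,\dots$. "Degree" means number of children, and $M(t)$ is the supremum of the degrees in $t$. The *branches* $t_1,t_2,\dots$ of $t$ are the subtrees rooted at the children of the root.

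**Local convergence.** Let $r_{m,h}\,t$ be the tree formed by the words of $t$ that have length at most $h$ and all letters at most $m$. Random trees $T_n$ *converge locally* to $T$ if $r_{m,h}T_n\to r_{m,h}T$ in law for all finite $m$ and $h$. This is the convergence used in [2] and [8].

When all degrees are finite, [1] and [8] use $r_{\infty,h}$ instead. That convergence follows from ours: if $s$ is a finite tree and $m>M(s)$, then $r_{\infty,h}\,t=s$ if and only if $r_{m,h}\,t=s$.

**The conditioned tree.** Throughout, $p=(p_k)_{k\ge0}$ is an offspring distribution with mean $\mu\le1$ and unbounded support. Then $p_0>0$, and the Galton–Watson tree $\tau$ with offspring distribution $p$ is almost surely finite. Write $M=M(\tau)$ and

$$
q_n=\mathbb P(M=n),\qquad H_n=\mathbb P(M\le n),\qquad a_n=\mathbb P(M\ge n).
$$

Since $\tau$ is finite, $H_n\to1$ and $a_n\to0$. Also $q_n\ge p_np_0^n$, and $q_n=0$ when $p_n=0$, so $q_n>0$ exactly when $p_n>0$. For such $n\ge1$, let $T_n$ have the law of $\tau$ given $M=n$.

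**The limit tree.** The tree $\tau^*$ is defined as in [10, Section 5]. It has normal and special vertices, which reproduce independently, and its root is special.

- A normal vertex has offspring distribution $p$, and its children are normal.
- A special vertex has $k<\infty$ children with probability $kp_k$. One of them, chosen uniformly, is special and the others are normal. With the remaining probability $1-\mu$, it has infinitely many children, all normal.

For $\mu=1$ this is Kesten's tree [12]. For $\mu<1$ it is the condensation tree of Jonsson–Stefánsson [11] and Janson [10].

> **Theorem 1** (He [8, Theorems 4.1 and 4.5]). Let $p$ have mean $\mu\le1$ and unbounded support. Then $T_n$ converges locally to $\tau^*$ as $n\to\infty$ along $\{n:p_n>0\}$. The tree $\tau$ conditioned on $M>n$ also converges locally to $\tau^*$ as $n\to\infty$.

## 2. Previous proofs, and what is new

He's proof [8] treats the two cases separately. For each case it imports two results of Abraham and Delmas [1, 2]: a convergence criterion in terms of sets of grafted trees, and a formula for the probability that $\tau^*$ lies in such a set. In the subcritical case it also relies on a tail theorem [8, Theorem 3.3], which states that $H_n^n\to1$ and $p_n/q_n\to1-\mu$.

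The critical case also appears in the notes [3], and He [9] gave a second short proof of it by size-biasing and Fatou's lemma. That argument does not give the condensation limit. I know of no other proof of the subcritical case than the one in [8].

For Lévy trees, Abraham, Delmas and Nassif [5] decompose the tree at its largest node and obtain both limits. Abraham and Delmas [4] couple conditioned Lévy trees with a truncated Kesten tree, in a framework that excludes the condensation limit.

**What is new.** Section 3 proves all of Theorem 1 by one argument, with no case distinction. It uses none of the four imported results, nor the tail theorem. Its only inputs are the finiteness of $\tau$, dominated convergence, and two elementary properties of total variation distance.

The argument gives the quantitative bound (4) below. Section 4 deduces the tail theorem, now for all $\mu\le1$, and explicit error bounds which, to my knowledge, are new. Nothing in Section 4 is needed for Theorem 1.

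**Credit for the method.** Splitting a conditioned tree at the first branch that realises the conditioning is Geiger's device [7] for conditioning on survival. See Cator and Don [6] for general recursive events. The identity saying that the type probabilities below sum to one occurs, in algebraic form, in He's proof of the tail theorem.

The observation here is that the individual terms of that identity give the reproduction law of $T_n$, and that this law converges to the reproduction law of $\tau^*$. The only delicate term, the probability that the root has degree $n$, never has to be estimated: it is the mass left over by the others.

## 3. Proof of Theorem 1

For random variables with countably many values, let $d(Y,Z)$ be the total variation distance between their laws. We use two standard facts.

- $d(Y,Z)$ is the minimum of $\mathbb P(Y\ne Z)$ over all couplings.
- Conditioning on an event $E$ moves a law by at most $\mathbb P(E^c)$ in this distance.

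### Step 1. Split both trees at the root

We give each tree a *type*, which is either a pair $(k,i)$ with $1\le i\le k<\infty$ or the symbol $\dagger$. By definition, $\tau^*$ is built as follows.

- **Type $(k,i)$, with probability $p_k$.** There are $k$ independent branches. The $i$-th is a copy of $\tau^*$, and the others are copies of $\tau$.
- **Type $\dagger$, with the remaining probability $1-\mu$.** There are infinitely many independent branches, all copies of $\tau$.

Now consider a tree with maximal degree $n$. Give it type $\dagger$ if its root has degree $n$. Give it type $(k,i)$ if its root has degree $k<n$ and its first branch with maximal degree $n$ is the $i$-th.

For $k<n$, the event that $M=n$ and $\tau$ has type $(k,i)$ says exactly that the root has degree $k$ and

$$
M(\tau_j)\le n-1\ \ (j<i),\qquad M(\tau_i)=n,\qquad M(\tau_j)\le n\ \ (i<j\le k).
$$

These are separate conditions on independent branches. So the event has probability $p_kH_{n-1}^{i-1}\,q_n\,H_n^{k-i}$, and the branches stay independent when we condition on it. Dividing by $\mathbb P(M=n)$ cancels the factor $q_n$. Likewise, type $\dagger$ says exactly that the root has degree $n$ and $M(\tau_j)\le n$ for each $j$. Hence $T_n$ is built as follows.

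- **Type $(k,i)$, with probability**
$$
w_n(k,i)=p_k\,H_{n-1}^{i-1}H_n^{k-i}\,\mathbf 1_{\{k<n\}}. \tag{1}
$$
There are $k$ independent branches. The $i$-th is a copy of $T_n$. The others are copies of $\tau$ conditioned on $M\le n-1$ (for $j<i$) or on $M\le n$ (for $j>i$).
- **Type $\dagger$, with the remaining probability.** There are $n$ independent branches, all copies of $\tau$ conditioned on $M\le n$.

### Step 2. Couple the types

By (1), $w_n(k,i)\le p_k$, and $w_n(k,i)\to p_k$ for each fixed pair $(k,i)$. Since $\sum_{(k,i)}p_k=\mu<\infty$, dominated convergence gives

$$
\delta_n:=\sum_{(k,i)}\bigl(p_k-w_n(k,i)\bigr)\longrightarrow0. \tag{2}
$$

Couple the types so that both equal $(k,i)$ with probability $w_n(k,i)$, and both equal $\dagger$ with probability $1-\mu$. With probability $p_k-w_n(k,i)$, give $T_n$ type $\dagger$ and $\tau^*$ type $(k,i)$. Both marginals are correct, and the types differ with probability $\delta_n$.

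### Step 3. Couple the branches

Fix $1\le m\le n$ and put $D_h=d(r_{m,h}T_n,\,r_{m,h}\tau^*)$, so that $D_0=0$. For $h\ge1$, the map $r_{m,h}$ keeps the branches of index at most $m$ and applies $r_{m,h-1}$ to each.

Suppose that the types agree. Then the two trees keep the same number of branches: $\min(k,m)$ for type $(k,i)$, and $m$ for type $\dagger$. Couple the truncated branches optimally, independently for each index.

- At most $m$ indices match a copy of $\tau$ with a copy conditioned on $M\le n-1$ or on $M\le n$. Each of these couplings fails with probability at most $a_n$.
- At most one index matches $\tau^*$ with $T_n$, and that coupling fails with probability $D_{h-1}$. Such an index exists only if the common type is a pair, an event of probability at most $\mu$.

Therefore

$$
D_h\le\delta_n+ma_n+\mu D_{h-1}, \tag{3}
$$

and by induction on $h$,

$$
d\bigl(r_{m,h}T_n,\,r_{m,h}\tau^*\bigr)\le(1+\mu+\dots+\mu^{h-1})\,(\delta_n+ma_n). \tag{4}
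$$

For fixed $m$ and $h$, the right side tends to $0$. This proves the first assertion. The law of $\tau$ given $M>n$ is a mixture of the laws of the $T_\ell$ with $\ell>n$ and $p_\ell>0$, so the second assertion follows. ∎

## 4. Consequences

Let $X$ have law $p$, and set

$$
\beta_n=\mathbb E\bigl[X\mathbf 1_{\{X\ge n\}}\bigr],\qquad
\rho_n=\mathbb E\bigl[X\min(1,X/n)\bigr].
$$

Then $0<\beta_n\le\rho_n$, and $\rho_n\to0$ by dominated convergence.

If $M\ge n$, then either the root has degree at least $n$, or it has smaller degree and some branch has maximal degree at least $n$. A union bound gives

$$
a_n\le\mathbb P(X\ge n)+(\mu-\beta_n)a_n.
$$

Since $n\,\mathbb P(X\ge n)\le\beta_n$, it follows that

$$
na_n\le\frac{\beta_n}{1-\mu+\beta_n}\le1. \tag{5}
$$

The case $\mu<1$ of the next statement is He's tail theorem [8, Theorem 3.3].

> **Corollary 2.** For every $\mu\le1$,
> $$
> \frac{p_n}{q_n}\to1-\mu\quad\text{along }\{n:p_n>0\},\qquad\text{and}\qquad
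> \frac{\mathbb P(X>n)}{\mathbb P(M>n)}\to1-\mu .
> $$
> If $\mu<1$, then also $H_n^n\to1$.

*Proof.* Computed directly, the probability that $T_n$ has type $\dagger$ is $p_nH_n^n/q_n$. By Step 2, therefore,

$$
\frac{p_nH_n^n}{q_n}=1-\mu+\delta_n\longrightarrow1-\mu .
$$

If $\mu<1$, then (5) gives $H_n^n\ge1-na_n\to1$. If $\mu=1$, then (5) gives

$$
H_n^n=(1-a_{n+1})^n\ge\Bigl(\frac n{n+1}\Bigr)^n\ge e^{-1}.
$$

In both cases $p_n/q_n\to1-\mu$. Finally, $\mathbb P(X>n)/\mathbb P(M>n)$ is a weighted average of the ratios $p_\ell/q_\ell$ over $\ell>n$ with $p_\ell>0$, so it has the same limit. ∎

> **Corollary 3.** Suppose that $p_n>0$, $1\le m\le n$ and $h\ge0$. Then
> $$
> d\bigl(r_{m,h}T_n,\,r_{m,h}\tau^*\bigr)\le h\Bigl(\rho_n+\frac mn\Bigr).
> $$
> If $\mu<1$, then the whole tree $T_n$ is close to the condensation tree in which each vertex keeps only its first $n$ children:
> $$
> d\bigl(T_n,\,r_{n,\infty}\tau^*\bigr)\le\frac{2\rho_n}{(1-\mu)^2}\longrightarrow0 .
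> $$

*Proof.* For $k<n$, (1) and (5) give

$$
p_k-w_n(k,i)\le p_k\bigl(1-(1-a_n)^{k-1}\bigr)\le p_k\,ka_n\le p_k\,\frac kn .
$$

For $k\ge n$ the difference equals $p_k$. Summing over $(k,i)$ gives $\delta_n\le\rho_n$. The first bound now follows from (4) and (5).

Let $\mu<1$ and take $m=n$ in (4). By (5), $na_n\le\rho_n/(1-\mu)$. So for every $h$,

$$
d\bigl(r_{n,h}T_n,\,r_{n,h}\tau^*\bigr)\le\frac{\delta_n+na_n}{1-\mu}\le\frac{2\rho_n}{(1-\mu)^2}.
$$

The tree $T_n=r_{n,\infty}T_n$ is almost surely finite. So is $r_{n,\infty}\tau^*$, because it has finitely many special vertices and each carries at most $n$ finite trees of normal vertices. The probability that truncation at height $h$ changes either tree thus tends to $0$ as $h\to\infty$. This gives the second bound. ∎

If $\mathbb E[X^2]<\infty$, then $\rho_n\le\mathbb E[X^2]/n$. In that case both bounds are $O(1/n)$, the first for fixed $m$ and $h$.
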